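\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi}

\begin{document}
\title{Which sequences are color distributions\\ of Gallai colorings?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring of $K_n$ is a Gallai coloring if none of its triangles receives three colors. Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales asked which sequences $e_1\ge\dots\ge e_k$ occur as the sizes of the color classes of such a coloring. We give a system of at most $k^2$ explicit inequalities that is necessary, and that is sufficient when it holds with an absolute constant factor to spare. This criterion is valid for all $n$ and $k$. The known order $k^{3/2}/\sqrt{\log k}$ of the threshold beyond which every sequence occurs is a special case. We also prove that the exact problem is NP-complete, so it has no good characterization unless $\mathrm{NP}=\mathrm{coNP}$. Hardness sets in already at $k=O(n^{2/3}(\log n)^{1/3})$, within a constant factor of the range where the answer is always positive.
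\end{abstract}

\textit{keywords}: Gallai colorings, color class sizes, majorization, NP-completeness

\section{Introduction}

An edge coloring of a complete graph is a \emph{Gallai coloring} if every triangle has two edges of the same color \cite{GAL,GYS}. These colorings have been studied in Ramsey theory \cite{GYSSS} and in enumeration \cite{BL}, and their color degree sequences are completely known \cite{TR}.

This paper is about the sizes of the color classes. An \emph{$n$-sequence} is a sequence $e_1\ge\dots\ge e_k$ of positive integers with sum $\binom n2$. It is a \emph{Gallai sequence} if some Gallai coloring of $K_n$ has exactly $e_i$ edges of color $i$ for every $i$. Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW} asked which $n$-sequences are Gallai sequences, and remarked that a good characterization appears hard to find. They proved the necessary condition
\[e_1+\dots+e_\ell\ge (n-1)+\dots+(n-\ell)\qquad(1\le \ell\le k),\]
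which is not sufficient and holds automatically when $k\le n/2$. They also realized all balanced sequences with $k\le n/2$. More generally, a theorem of Chen, Fu, Wang and Zhou \cite{CFWZ} on partitions of $\{1,\dots,n-1\}$ implies that every $n$-sequence with at most one term below $n-1$ is a Gallai sequence.

Later work concentrated on the worst case. Let $g(k)$ be the least integer such that for $n\ge g(k)$ all $n$-sequences with $k$ terms are Gallai sequences. The bounds $2k-2\le g(k)\le 8k^2+1$ of \cite{GPPW} were improved by Feffer, Fu and Yan \cite{FFY}, and then $g(k)=\Theta(k^{3/2}/\sqrt{\log k})$ was proved by Yan and by Wu and Yan \cite{Y,WY}. These results do not tell which sequences are realizable when $n<g(k)$.

We answer this question in two ways. We characterize Gallai sequences up to a constant factor, and we show that recognizing them exactly is NP-complete. For an $n$-sequence put
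\[x_i=\sqrt{2(e_1+\dots+e_i)},\qquad x_0=0,\qquad t_i=x_i-x_{i-1}.\]
We call $t_i$ the \emph{width} of color $i$. If the colors are used one after the other to fill a growing clique, then color $i$ adds about $t_i$ vertices. For real $a,b>0$ let
\[W(a,b)=\sum_{i:\,e_i\le b}\min(e_i,a),\qquad T(a)=\sum_{i=1}^k t_i\min(t_i,a),\]
and define the \emph{load} of the sequence as
\[\lambda=\sup_{a,b>0}\ \frac{W(a,b)}{ab+T(a)}.\]
It is enough to consider $a\le b$. It is also enough to let $a$ and $b$ run over the terms of the sequence. Indeed, between consecutive points of $0,e_k,\dots,e_1$ the numerator is linear in $a$ and constant in $b$, while the denominator is concave in $a$ and increasing in both variables. So a bound on $\lambda$ amounts to at most $k^2$ inequalities.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that for all $n$ and $k$
\begin{itemize}
\item[(i)] every Gallai sequence has $\lambda\le 1$;
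\item[(ii)] every $n$-sequence with $\lambda\le c$ is a Gallai sequence.
\end{itemize}
\end{theorem}

The reason behind the formula is that the colors with at most $b$ edges are confined to disjoint cliques of order at most $b+1$. One such clique comes for free and accounts for the term $ab$. The others must be cut off by larger colors, and $T(a)$ measures how much room can be gained in this way. Theorem \ref{main} says that, up to a constant factor, lack of such room is the only obstruction. We prove it with $c=10^{-12}$, a value that we fix throughout and have not optimized.

The first consequence expresses the constant factor in terms of the sequence itself: the necessary condition becomes sufficient after a bounded coarsening.

\begin{corollary}\label{merge}
There is an absolute constant $K$ with the following property. If an $n$-sequence has $\lambda\le1$, then adding up its terms in consecutive groups of $K$ (the last group may be shorter) gives a Gallai sequence.
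\end{corollary}

The second consequence determines, up to a constant factor, how many small color classes can be prescribed freely.

\begin{corollary}\label{few}
Let $8\le k\le cn/2$ and $\sigma=n\sqrt{(\ln k)/k}$. An $n$-sequence with $k$ terms is a Gallai sequence if at most $c\sigma/4$ of its terms are below $n-1$. On the other hand, for every integer $s$ with $4\sigma\le s\le k/2$, some $n$-sequence with $k$ terms, exactly $s$ of them below $n-1$, is not a Gallai sequence.
\end{corollary}

The case where $\sigma$ has order $k$ gives back the theorem of Wu and Yan. By that theorem, all $n$-sequences with at most $c'n^{2/3}(\log n)^{1/3}$ terms are Gallai sequences, for a small constant $c'>0$. Our second theorem shows that with a large constant in place of $c'$ the problem changes from trivial to intractable.

\begin{theorem}\label{hard}
Deciding whether a given $n$-sequence is a Gallai sequence is NP-complete. For some absolute constant $C$, this remains true when the terms are written in unary and their number is at most $Cn^{2/3}(\log n)^{1/3}$.
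\end{theorem}

Thus Gallai sequences have no good characterization in the sense of Edmonds unless $\mathrm{NP}=\mathrm{coNP}$. Unless $\mathrm{P}=\mathrm{NP}$, no efficiently checkable condition can close the gap in Theorem \ref{main} completely. We leave open how small the gap can be made.

\subsection{Gallai partitions and layered colorings}

We need the structure theorem of Gallai \cite{GAL} and of Gy\'arf\'as and Simonyi \cite{GYS}, with the connectivity statement observed in \cite{FFY}.

\begin{theorem}[\cite{GAL,GYS,FFY}]\label{gal}
In every Gallai coloring of $K_N$, $N\ge2$, the vertex set has a partition into at least two parts such that any two parts are joined in a single color, and at most two colors occur between the parts. Moreover, each of these colors forms a connected spanning subgraph of the complete graph whose vertices are the parts.
\end{theorem}

We call this a \emph{Gallai partition}, and the colors between the parts its \emph{base colors}. If the smallest part has $s$ vertices, then
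\begin{equation}\label{base}
\mbox{every base color has at least $s(N-s)\ge N-1$ edges.}
\end{equation}
To see this, take a spanning tree on the parts in that color and root it at the smallest part. Every other part $V$ sends at least $s|V|$ edges to its parent.

\begin{lemma}[{\cite[Lemma 1]{GPPW}}]\label{stair}
For $1\le\ell\le N-1$, every Gallai coloring of $K_N$ has a set of at most $\ell$ colors that covers at least $(N-1)+\dots+(N-\ell)$ edges. In particular, at most $N-1$ colors are used.
\end{lemma}

In constructions the vertex set is the integer interval $[0,n-1]$, and $S(v)$ is the star formed by the $v$ edges from $v$ to smaller vertices. Split $[0,n-1]$ into intervals, give each interval a Gallai coloring, and join each interval to all vertices below it in one color, which may depend on the interval. We call the result a \emph{layered coloring}. It is a Gallai coloring, since a triangle that is not inside an interval has two edges going down from its highest interval. When all intervals are singletons, we get the special colorings of \cite{GPPW}, in which every star is monochromatic. Note also that merging colors preserves the Gallai property.

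The idea of creating room by cutting off small cliques with large colors comes from \cite{FFY,WY}. So does the method of repeatedly splitting a coloring along Gallai partitions, and in Section \ref{sechard} we remove smallest parts as in \cite{WY}. The main new ingredients are a majorization inequality between the cliques and the widths, a construction that matches it for an arbitrary sequence, and the reduction.

\section{Proof of Theorem \ref{main}}

Since $2e_i=t_i(x_i+x_{i-1})$, we have
\begin{equation}\label{width}
t_1\ge\dots\ge t_k,\qquad t_i\le \frac{2e_i}{x_i},\qquad n-1\le t_1+\dots+t_k=x_k<n.
\end{equation}
For $i>k$ we set $e_i=t_i=0$ and $x_i=x_k$. For $a>0$ let $F_a(y)=\int_0^y\min(z,a)\,dz$. The following is an instance of the standard inequality for weak majorization.

\begin{lemma}\label{major}
If $y_1\ge\dots\ge y_r\ge0$ and $y_1+\dots+y_q\le x_q$ for every $q\le r$, then $\sum_{q=1}^r F_a(y_q)\le T(a)$.
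\end{lemma}

\noindent{\bf Proof.} By convexity,
\[\sum_{q=1}^r\big(F_a(t_q)-F_a(y_q)\big)\ge\sum_{q=1}^r\min(y_q,a)\,(t_q-y_q).\]
The right side is nonnegative by partial summation, because the factors $\min(y_q,a)$ are nonnegative and nonincreasing, and the partial sums of $t_q-y_q$ are nonnegative. Finally, $F_a(t)\le t\min(t,a)$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}(i).}
Fix $a,b>0$ and a Gallai coloring realizing the sequence. Starting with the whole vertex set, replace any set with more than $b+1$ vertices by the parts of a Gallai partition of it, as long as this is possible. Call the final sets \emph{cells}, and let $n_0\ge n_1\ge\dots\ge n_r$ be their sizes. Any two cells are joined in a single color, and by (\ref{base}) this color has more than $b$ edges. So the colors counted in $W(a,b)$ occur only inside cells.

Suppose that a cell of size $s$ has $d_i$ edges of color $i$. We claim that
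\begin{equation}\label{cell}
\sum_i\min(d_i,a)\le\sum_{j=1}^{s-1}\min(j,a).
\end{equation}
For $a\ge s-1$ the right side is $\binom s2$ and there is nothing to prove. Otherwise apply Lemma \ref{stair} with $\ell=s-1-\lfloor a\rfloor$. The colors given by the lemma contribute at most $\ell a$, and the others have at most $1+\dots+\lfloor a\rfloor$ edges in total. This proves (\ref{cell}).

The right side of (\ref{cell}) is at most $F_a(s)$, and it is also at most $(s-1)a\le ab$. We use the second bound for the largest cell and the first for the others. As $\min(\cdot,a)$ is subadditive, we get
\begin{equation}\label{cells}
W(a,b)\le ab+\sum_{q=1}^r F_a(n_q).
\end{equation}

Now let $1\le q\le r$ and choose one vertex from each of the $q+1$ largest cells. By Lemma \ref{stair} these vertices span at most $q$ colors, so at most $q$ colors occur between these cells. Using $n_0\ge n_j$, we obtain
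\[e_1+\dots+e_q\ \ge\sum_{0\le i<j\le q}n_in_j\ \ge\ \sum_{j=1}^q n_j^2+\sum_{1\le i<j\le q}n_in_j\ \ge\ \frac{(n_1+\dots+n_q)^2}2.\]
Thus $n_1+\dots+n_q\le x_q$. Lemma \ref{major} and (\ref{cells}) give $W(a,b)\le ab+T(a)$. \qed

\bigskip

For part (ii) we need three lemmas. The first two place small colors into given cliques, with an extra color $0$ filling the remaining edges. The third completes the large colors exactly, using stars.

\begin{lemma}\label{one}
Let $d_1\ge\dots\ge d_q$ be positive integers and $N\ge d_1+1+3q$. Then $K_N$ has a Gallai coloring with colors $0,1,\dots,q$ that has exactly $d_i$ edges of color $i$ for each $i\ge1$.
\end{lemma}

\noindent{\bf Proof.} We use induction on $q$. Let $p$ be the largest index with $d_p\ge2p-1$. On the vertex set $[0,d_1]$ give color $i$ to $S(i-1)$ and $S(d_i-i+1)$ for $i=1,\dots,p$, where $S(0)$ is empty. These stars are distinct, because
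\[d_1>d_2-1>\dots>d_p-p+1\ge p.\]
The other stars on $[0,d_1]$ get color $0$. At least $3q$ vertices remain. If $p=q$, color the clique on them with $0$. If $p<q$, then $d_{p+1}\le2p$, so $3q\ge d_{p+1}+1+3(q-p)$, and by induction the colors $p+1,\dots,q$ can be placed in this clique. Finally, join the two cliques in color $0$. \qed

\begin{lemma}\label{many}
Let $h_j$ $(j\in J)$ and $d_1\ge\dots\ge d_q$ be positive integers such that
\[\sum_{i=1}^q\min(d_i,a)\le\sum_{j\in J}h_j\min(h_j,a)\qquad\mbox{for every }a\in\{d_1,\dots,d_q\}.\]
Then disjoint cliques of orders $8h_j$ $(j\in J)$ have Gallai colorings with colors $0,1,\dots,q$ that together contain exactly $d_i$ edges of color $i$ for each $i\ge1$.
\end{lemma}

\noindent{\bf Proof.} List $h_j$ copies of $h_j$ for every $j\in J$, and sort the list as $u_1\ge u_2\ge\cdots$. The hypothesis with $a=d_i$ gives
\[(i-1)d_i+\sum_{l\ge i}d_l\ \le\ \sum_l\min(u_l,d_i)\ \le\ (i-1)d_i+\sum_{l\ge i}u_l,\]
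hence
\begin{equation}\label{tail}
\sum_{l\ge i}d_l\le\sum_{l\ge i}u_l\qquad(1\le i\le q).
\end{equation}

For every index $l$ of the list take a \emph{primary} and a \emph{secondary} box, each of capacity $u_l$. We distribute boxes to the colors $i=q,q-1,\dots,1$, in this order. Color $i$ receives the primary box of index $i$. While the total capacity of its boxes is less than $d_i$, it receives an unused secondary box of index at least $i$.

At all times the secondary boxes of color $i$ have total capacity less than $d_i$. Indeed, the last one has capacity at most $u_i$, and the previous ones together with the primary box have capacity less than $d_i$. So if no secondary box of index at least $i$ were left for color $i$, we would have $\sum_{l\ge i}u_l<\sum_{l\ge i}d_l$, contrary to (\ref{tail}). Hence the distribution succeeds.

Split each $d_i$ into integer amounts that fit into the boxes of color $i$. The $2h_j$ boxes coming from $h_j$ then hold at most $2h_j$ nonzero amounts, each at most $h_j$. Regard these amounts as different colors. As $8h_j\ge h_j+1+6h_j$, Lemma \ref{one} places them in the clique of order $8h_j$. It remains to merge the amounts that belong to the same color. \qed

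\medskip

The next lemma is related to the theorem of \cite{CFWZ}. It allows both small sums and missing numbers, provided that they are sparse at every scale.

\begin{lemma}\label{sums}
Let $\delta=10^{-4}$, let $R\subseteq[1,n-1]$, and let $d_1,\dots,d_q$ be positive integers with $\sum_i d_i=\sum_{v\in R}v$. Suppose that for every real $z>0$, at most $\delta z$ of the $d_i$ and at most $\delta z$ elements of $[1,n-1]\setminus R$ are less than or equal to $z$. Then $R$ can be partitioned into sets with sums $d_1,\dots,d_q$.
\end{lemma}

\noindent{\bf Proof.} Call the $d_i$ \emph{targets}. By the hypothesis, the $l$-th smallest target is at least $l/\delta$. We fill $d_1,\dots,d_{q-1}$ in turn, and the elements left over then have sum $d_q$.

To fill a target $d$, start with $r=d$, and let $m$ always denote the largest unused element of $R$. Such an element exists, as the unused elements have sum at least $d_q$. While $r\ge3m/2$, give $m$ to the target and decrease $r$ by $m$. When this \emph{greedy phase} stops, call $r$ the \emph{remainder} of the target. We then \emph{close} the target with two unused elements $y$ and $r-y$ of $R$, where $r/3\le y<r/2$. We have to show that such a pair exists.

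If the greedy phase gave nothing to the target, then $r=d\ge1/\delta$. Otherwise $r\ge m'/2$, where $m'$ is the last element given. When $m'$ was chosen, the unused elements were at most $m'$ and had sum at least $d_q\ge1/\delta$, so $m'\ge100$. In both cases $r\ge50$.

There are at least $r/6-1$ candidate pairs $\{y,r-y\}$. They are disjoint, and their elements lie between $r/3$ and $2r/3<m$. All elements used in greedy phases exceed $m$. So a candidate can be blocked only by a number outside $R$, and there are at most $\delta r$ of those to consider, or by a closing element of an earlier target. In the latter case the remainder $r'$ of that target satisfies $r'/3\le2r/3$.

We count the earlier targets with $r'\le2r$. At most $2\delta r$ of them received nothing in the greedy phase, since such a target equals its remainder. Each of the others received in the greedy phase an element that is at most $2r'\le4r$. After the first of these targets was filled, all unused elements were below $4r$. So if $p$ more of them followed, their total is at most $8r^2$. This total is at least $p^2/(2\delta)$, whence $p\le4\sqrt\delta\,r$.

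Altogether, the number of blocked candidates is at most
\[\delta r+2\big(2\delta r+1+4\sqrt\delta\,r\big)=0.0805\,r+2,\]
and this is less than $r/6-1$ for $r\ge50$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}(ii).}
Assume $\lambda\le c=10^{-12}$, and put $\eta=10^{-5}$ and $L=2\cdot10^5$.

\medskip

{\bf Step 1: Small and large colors.}
Let $b$ be the largest of the numbers $1,2,4,8,\dots$ for which more than $\eta b$ terms satisfy $b/2<e_i\le b$. If there is no such number, let $b=0$. Call color $i$ \emph{small} if $e_i\le b$, and \emph{large} otherwise. Summing over the powers of two between $b$ and $2z$, we see that for every $z>0$
\begin{equation}\label{sparse}
\mbox{at most $4\eta z$ large colors have $e_i\le z$.}
\end{equation}
Call color $i$ \emph{wide} if $t_i\ge L$, and \emph{narrow} otherwise. Let $J$ be the set of colors that are both large and wide, and let $h_j=\lfloor t_j/L\rfloor$ for $j\in J$.

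\medskip

{\bf Step 2: There is room for the small colors.}
We show that for $0<a\le b$
\begin{equation}\label{room}
W(a,b)\le H:=\sum_{j\in J}h_j\min(h_j,a).
\end{equation}

The number of terms not exceeding $2Ln$ is
\[W(1,2Ln)\le c\,(2Ln+T(1))\le c\,(2L+1)n\le \frac{n-1}{4L}.\]
At most $(n-1)/(4L)$ terms exceed $2Ln$, since the sum of all terms is $\binom n2$. So $k\le x_k/(2L)$, and the narrow colors have total width at most $x_k/2$. Their contribution to $T(a)$ is therefore at most $\min(L,a)\,x_k/2$, while the wide colors contribute at least this much.

If $i$ is the $l$-th small color, then $x_i^2\ge2le_i$, so $t_i\le\sqrt{2b/l}$ by (\ref{width}). If it is also wide, then $l\le b/2$. Hence the small wide colors have total width at most $\sqrt{2b}\cdot2\sqrt{b/2}=2b$, and they contribute at most $2ab$ to $T(a)$. The colors in $J$ contribute at most $4L^2H$, because $t_j\le2Lh_j$. Consequently,
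\[T(a)\le4ab+8L^2H.\]
By the choice of $b$ we have $W(a,b)\ge\eta ab/2$. Thus
\[W(a,b)\le c\,(5ab+8L^2H)\le\frac{10c}{\eta}\,W(a,b)+8cL^2H=10^{-6}\,W(a,b)+0.32\,H,\]
which gives (\ref{room}).

\medskip

{\bf Step 3: Placing the small colors.}
For $j\in J$ let the \emph{block} $B_j$ consist of the $8h_j$ largest integers not exceeding $x_j$. Its elements exceed $x_j-8t_j/L$, which is greater than both $x_{j-1}$ and $x_j/2$. So the blocks are disjoint subintervals of $[1,n-1]$, and $B_j$ can have an element not exceeding $z$ only if $x_j<2z$. The number of block vertices not exceeding $z$ is therefore at most
\begin{equation}\label{holes}
\sum_{j:\,x_j<2z}\frac{8t_j}L\le\frac{16z}{L}\le\delta z.
\end{equation}

By (\ref{room}) and Lemma \ref{many}, the blocks have Gallai colorings, with color $0$ and the small colors, that together contain exactly $e_i$ edges of each small color $i$. Inside $B_j$ replace color $0$ by color $j$, and use color $j$ also on all edges from $B_j$ to the vertices below it. By (\ref{width}), the number of edges that have received color $j$ is at most
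\[8h_jx_j\le\frac{16e_j}L\le\frac{e_j}2.\]

\medskip

{\bf Step 4: Completing the large colors.}
Let $R$ be the set of vertices of $[1,n-1]$ outside the blocks. The uncolored edges are exactly those of the stars $S(v)$, $v\in R$. Each large color $i$ still needs some number $d_i\ge e_i/2$ of edges, and $\sum_i d_i=\sum_{v\in R}v$. By (\ref{sparse}), at most $8\eta z\le\delta z$ of the $d_i$ are at most $z$. Together with (\ref{holes}), this lets us apply Lemma \ref{sums}. It distributes the remaining stars among the large colors so that color $i$ gains exactly $d_i$ edges. The result is a layered coloring with the prescribed distribution. \qed

\section{Proof of Corollaries \ref{merge}, \ref{few}}

\noindent{\bf Proof of Corollary \ref{merge}.}
Let $K=10^{25}$ and $G_j=[(j-1)K+1,jK]$. Primes will refer to the merged sequence, so $e'_j=\sum_{i\in G_j}e_i$ and $t'_j=\sum_{i\in G_j}t_i$. If $k\le K$, only one color remains. So assume $k>K$, which gives $t'_1\ge\sqrt{2K}$. Fix $0<a\le b$ and put $Z=ab+T'(a)$. Then
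\begin{equation}\label{first}
t'_1a\le\max\big(a^2,\ t'_1\min(t'_1,a)\big)\le Z.
\end{equation}

Let $p$ be the first index with $e'_p\le b$. All terms in the groups after $G_p$ are at most $b/K$. Also, $e'_{j+1}\le Ke_i$ for every $i\in G_j$, so $\min(e'_{j+1},a)\le\sum_{i\in G_j}\min(e_i,a/K)$. We use this for $j>p$, and bound the contributions of $e'_p$ and $e'_{p+1}$ by $a$. Since $\lambda\le1$, we get
\[W'(a,b)\le2a+W(a/K,b/K)\le2a+\frac{ab}{K^2}+T(a/K).\]
For $i\in G_{j+1}$ we have $t_i\le t'_j/K$, so $G_{j+1}$ contributes at most $t'_j\min(t'_j,a)/K$ to $T(a/K)$. The group $G_1$ contributes at most $t'_1a/K$. By (\ref{first}), $T(a/K)\le2Z/K$ and $a\le Z/\sqrt{2K}$. Hence $W'(a,b)\le2Z/\sqrt K\le cZ$, and Theorem \ref{main}(ii) applies. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{few}.}
Let $a_0=(n-1)\sqrt{(\ln k)/(8k)}$, so that $a_0\ge\sigma/4$. For $1\le q\le k$ let $y_q=(n-1)/(2\sqrt{qk})$. Since $\ln k\ge2$, all $y_q$ are at most $a_0$. The $q$ largest terms of the sequence have sum at least $\frac qk\binom n2$, so
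\[y_1+\dots+y_q\le(n-1)\sqrt{q/k}\le x_q.\]
Lemma \ref{major} gives $T(a_0)\ge\sum_q y_q^2/2\ge a_0^2$. As $T(a)/a$ is nonincreasing, it follows that
\[ab+T(a)\ge a\max(b,a_0)\qquad(0<a\le b).\]
If $b\ge n-1$, then $W(a,b)\le ak\le c\,ab$. If $b<n-1$ and at most $c\sigma/4$ terms are below $n-1$, then $W(a,b)\le c\,aa_0$. Thus $\lambda\le c$, and the first statement follows.

For the second statement take $s$ terms equal to $a=\lfloor s/2\rfloor$, and make the other $k-s$ terms as equal as possible. Since $s\le k/2$ and $k\le cn/2$, the latter terms lie between $n-1$ and $n^2/k$. From $x_i^2\ge2ie_i$ and (\ref{width}) we get $t_i^2\le2e_i/i$. Therefore
\[T(a)\le\frac{2n^2(1+\ln k)}k\le3\sigma^2<\left\lfloor\frac{s^2}4\right\rfloor=W(a,a)-a^2.\]
So $\lambda>1$, and Theorem \ref{main}(i) applies. \qed

\section{Hardness of recognition}\label{sechard}

The problem in Theorem \ref{hard} is in NP even for binary input. If $n\ge8k^2+1$, the answer is positive by \cite{GPPW}, and otherwise a coloring is a certificate of polynomial size.

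We reduce from 3-{\sc Partition} with distinct numbers. An instance consists of $3q$ distinct positive integers $\alpha_1,\dots,\alpha_{3q}$ with sum $qB$, and the question is whether they can be split into $q$ triples, each with sum $B$. Hulett, Will and Woeginger \cite{HWW} proved that this is NP-complete even if the numbers are written in unary. We may assume that $\alpha_i<B$ for all $i$. Put
\[M=100q,\qquad b=91MB,\qquad\theta=0.3\,b,\qquad A=\{M(\alpha_i+30B):1\le i\le3q\}.\]
Then $b\ge9100$ and $\theta$ is an integer. The elements of $A$ are multiples of $M$, they lie strictly between $0.3\,b$ and $0.35\,b$, and their sum is $qb$. A subset of $A$ with sum $b$ must be a triple. So the instance is positive if and only if $A$ can be partitioned into $q$ sets with sum $b$, in which case we say that $A$ \emph{splits}.

We introduce \emph{heavy} colors, each with a \emph{capacity}. There is one heavy color of capacity $j$ for every $j\in[\theta+1,b]\setminus A$, and there are $q$ \emph{extra} heavy colors of capacity $b$. The capacities add up to $(\theta+1)+\dots+b$.

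\begin{lemma}\label{core}
Suppose that in a Gallai coloring of $K_{b+1}$ no heavy color exceeds its capacity, and every other color has at most $\theta$ edges. Then $A$ splits.
\end{lemma}

\noindent{\bf Proof.} We first show that the coloring is close to a special coloring. Let $U$ be the whole vertex set. While $N=|U|\ge\theta+2$, take a Gallai partition of $U$ and replace $U$ by its largest part. Call the set of removed vertices a \emph{layer}.

Consider a layer of size $x$. By (\ref{base}) the base colors are heavy, so there are at most $2b$ edges between the parts. Every vertex has at least $x$ vertices of $U$ outside its own part, so $Nx/2\le2b$, and $x\le13$. Each vertex $v$ of the layer is joined to the largest part by $w(v)=N-x$ edges of one heavy color $\gamma(v)$. We say that $v$ \emph{uses} these edges. No edge is used twice.

Number the vertices by $0,\dots,b$ so that all the sets $U$ are initial intervals. Then every $v>\theta$ belongs to a layer. On a layer of size $x$ the differences $v-w(v)$ are $0,1,\dots,x-1$, so their sum is at most $78$, and it is zero if $x=1$.

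We claim that at most $q$ layers have $x\ge2$. Such a layer contains two vertices with the same value of $\gamma$. This is clear if $x\ge3$. If $x=2$, there are at most three parts, so by the connectivity in Theorem \ref{gal} there is only one base color. Thus the layer uses at least
\[2(N-x)\ge2(\theta-11)\ge0.59\,b\]
edges of one color. In particular $2(N-x)\le b$, so its vertices are at most $b/2+12<0.59\,b$. It follows that every vertex $v\ge0.59\,b$ forms a layer by itself and uses $v$ edges of one color. No color can supply $0.59\,b$ edges to two different layers. The number of heavy colors of capacity at least $0.59\,b$ is exactly $q$ more than the number of vertices $v\ge0.59\,b$. This proves the claim.

Now regard the heavy colors as bins, and put each number $v\in[\theta+1,b]$ into bin $\gamma(v)$. The \emph{excess} of a bin is the amount by which the sum of its contents exceeds its capacity, or $0$ if it does not exceed it. With $w(v)$ in place of $v$ there would be no excess. So by the claim the total excess is at most $78q<M$.

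For each $j\in[\theta+1,b]\setminus A$ in turn, consider the bin of capacity $j$ that is not extra. If it does not contain $j$, exchange its whole contents with the number $j$. If it contains $j$, move its other contents to an extra bin. In both cases its excess becomes $0$, and the sum in the other bin involved grows by at most the excess that was removed. So the total excess does not increase, and the bins treated earlier are not disturbed.

At the end the extra bins contain exactly the elements of $A$. Their total excess is a multiple of $M$ and is less than $M$, so it is $0$. As the sum of $A$ is $qb$, each extra bin has sum exactly $b$. \qed

\medskip

It remains to build a sequence with few terms that forces a clique as in Lemma \ref{core}. We do this by prescribing exactly as many edges in small colors as there can be room for.

\medskip

\noindent{\bf Proof of Theorem \ref{hard}.}
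Let
\[\ell=\lceil\log_2b\rceil,\qquad m=\lfloor b^2/\ell\rfloor,\qquad n=\big\lfloor\sqrt{b^3/\ell}\,\big\rfloor.\]
Then $\ell\ge14$ and $b+1<n\le m$. A sequence $(s_0,\dots,s_r)$ of positive integers with partial sums $N_j=s_0+\dots+s_j$ is \emph{admissible} if
\[N_r=n,\qquad b/2\le s_0\le b+1,\qquad s_jN_{j-1}\le m\quad(1\le j\le r).\]
For example, $(b+1,1,\dots,1)$ is admissible. In an admissible sequence $s_j\le2m/b\le b/7$ for $j\ge1$. Define the \emph{value} of the sequence as $\sum_{j=0}^r\binom{s_j}2$, and let $\mu$ be the largest possible value. An admissible sequence of value $\mu$ can be found in time polynomial in $n$, by dynamic programming over the partial sums. Moreover,
\begin{equation}\label{full}
\mbox{every admissible sequence of value $\mu$ has $s_0=b+1$.}
\end{equation}
Indeed, if $s_0\le b$, replace $s_0,s_1$ by $s_0+1,s_1-1$, omitting a zero term. Since $s_1<s_0$, this preserves admissibility and increases the value.

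\medskip

{\bf The construction.}
Fix an admissible sequence of value $\mu$. Split $[0,n-1]$ into consecutive intervals $V_0,\dots,V_r$ of sizes $s_0,\dots,s_r$. The edges of $K_n$ are partitioned into $r$ \emph{cuts}, the $j$-th of which joins $V_j$ to $V_0\cup\dots\cup V_{j-1}$, and the \emph{inner stars}, each of which joins a vertex to the smaller vertices of its own interval. The inner stars of $V_0$ have sizes $1,\dots,b$, and all others have size less than $\theta$. Our $n$-sequence has three types of terms.
\begin{itemize}
\item[(a)] Take the sizes of the cuts. As long as two of the numbers are at most $m/2$, replace them by their sum.
\item[(b)] Take the sizes of the inner stars with at most $\theta$ edges. As long as two of the numbers are at most $\theta/2$, replace them by their sum.
\item[(c)] Take the capacities of the heavy colors.
\end{itemize}
All terms are at most $m$, and the terms of type (b) are at most $\theta$. The terms of types (b) and (c) are at most $b$, and their sum is $\mu$. The sum of all terms is $\binom n2$, and the construction takes polynomial time.

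There are at most $n^2/m+1=O(b)$ terms of type (a), and at most $b$ of type (c). Since $y\le\log_2(1+y)$ for $0\le y\le1$, we have
\[\sum_{j=1}^r s_j^2\le m\sum_{j=1}^r\frac{s_j}{N_{j-1}}\le m\sum_{j=1}^r\log_2\frac{N_j}{N_{j-1}}=m\log_2\frac n{s_0}\le m\ell\le b^2.\]
So the terms of type (b) have sum at most $\theta^2+b^2$. All but at most one of them exceed $\theta/2$, so there are $O(b)$ of them. Altogether $k=O(b)=O(n^{2/3}(\log n)^{1/3})$.

\medskip

{\bf If $A$ splits, we have a Gallai sequence.}
Color the cuts and the inner stars with at most $\theta$ edges according to the groups formed in (a) and (b). For $j\in[\theta+1,b]\setminus A$ give $S(j)$ the heavy color of capacity $j$ that is not extra. Divide the stars $S(j)$, $j\in A$, among the extra colors according to the splitting of $A$. This is a layered coloring with the required distribution.

\medskip

{\bf If we have a Gallai sequence, $A$ splits.}
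Take a Gallai coloring that realizes the sequence, and start with the whole vertex set. While the current set has $N\ge b+2$ vertices, take a Gallai partition of it and remove the smallest part, of size $s$, say. By (\ref{base}), each base color has at least $s(N-s)>b$ edges. So the base colors are of type (a), and $s(N-s)\le m$.

Since $s\le N/2$ in each step, the process ends with a set $U_0$ such that $b/2\le|U_0|\le b+1$. Let $U_1,U_2,\dots$ be the removed parts in reverse order of removal. Then $(|U_0|,|U_1|,\dots)$ is admissible, and all edges between different sets $U_j$ have colors of type (a). The $\mu$ edges with colors of types (b) and (c) therefore lie inside the sets $U_j$. By the maximality of $\mu$, this admissible sequence has value exactly $\mu$, and no edge inside a set $U_j$ has a color of type (a). By (\ref{full}), $|U_0|=b+1$. The coloring of $U_0$ thus satisfies the hypothesis of Lemma \ref{core}, and so $A$ splits. \qed

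\end{document}
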